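\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\P{\mathcal{P}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}

\begin{document}

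\title{Sharp no-go theorems for constant-depth logical gates\\ on product quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hypergraph products are among the simplest quantum codes of constant rate, so it is important to know which logical gates they support in constant depth. Fu, Zheng, Li and Liu bounded the Clifford hierarchy level of such gates when the circuit respects the product structure and the seed codes encode few bits. We prove a bound that needs neither assumption. On any number of hypergraph product blocks of length at most $N$, of any dimension and rate, a constant-depth gate outside level $m-1$ forces the distance to be $O(N^{1/m})$. In particular, quantum expander codes have only Clifford constant-depth gates. For seeds of distance $d_0$ and length $d_0^{\alpha}$, and logical operators of dimensions $l\le r$, we show that the highest attainable level is exactly $\lfloor\alpha r/l\rfloor+1$. We also settle the open case of dimension-preserving circuits with arbitrarily many logical qubits, and show that strongly transversal gates are logical Paulis. Finally, for circuits of phase gates and reversible classical gates, we prove the bound $\lfloor r/l\rfloor+1$ for every sparse chain complex which, together with its dual, is locally exact. No product structure is needed for this last result.
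\end{abstract}

\tableofcontents

\section{Introduction}

A fault-tolerant quantum computer has to process encoded information without letting errors spread. Transversal gates achieve this most directly, but they are never universal~\cite{EK}. Constant-depth circuits are the natural relaxation. For geometrically local codes and circuits in $D$ dimensions, Bravyi and K\"onig confined their logical action to the $D$-th level $\P_D$ of the Clifford hierarchy~\cite{BK}, and Pastawski and Yoshida derived a tradeoff between level and distance~\cite{PY}.

High-rate quantum low-density parity-check (qLDPC) codes have no such geometry. The basic examples are hypergraph product codes~\cite{TZ,ZP}, which are tensor products of $t$ classical seed codes. They include the quantum expander codes, of constant rate and distance $\Theta(\sqrt N)$ at length $N$~\cite{LTZ}. Products of classical codes support non-Clifford gates at distance roughly $N^{1/3}$~\cite{GL}, while larger distances have been reached with other complexes~\cite{Zhu,LLL,LLHL}. One would like to know whether this barrier is forced by the product structure.

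Burton and Browne showed that transversal gates on certain two-fold products are Clifford~\cite{BB}. The closest work to ours is that of Fu, Zheng, Li and Liu~\cite{FZLL}. They extended this conclusion to all hypergraph products of distance at least three, for tensor products of single-qubit gates. For constant-depth circuits they obtained the level $\lfloor r/l\rfloor+1=\lfloor t/l\rfloor$, where $l\le r=t-l$ are the dimensions of the two types of logical operators. That bound has two hypotheses. The circuit must preserve the dimensions or shapes of coordinate hyperplanes, and the dimensions of the seed codes must be small compared with their distances. The second hypothesis excludes constant rate, and the case of arbitrarily many logical qubits is marked as unknown in their Table~1.

Other general methods leave this case open. The disjointness bound of Jochym-O'Connor, Kubica and Yoder~\cite{JKY} allows arbitrary connectivity and gives $\lfloor t/l\rfloor$ for toric codes. However, it depends on the heaviest logical class. At constant rate that class has weight $\Theta(N)$ and the disjointness is bounded, so no fixed level results for product codes. The bound of Lu, Fu and Liu~\cite{LFL} assumes that checks and gates are local in a graph of finite intrinsic dimension. The criterion of Ehara and Haruna~\cite{EH} asks for suitable representatives of every element of a logical group. Sahay, Long and Khemani~\cite{SLK} propose an extension of the Bravyi--K\"onig theorem to nonlocal circuits, which they describe as informal.

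In this work we bound \emph{all} constant-depth gates on \emph{all} binary hypergraph product codes. Suppose that the light cones of a logical gate $U$ have size at most $c$, that each block has length at most $N$, and that the distance is $d$. Our main theorem (Theorem~\ref{thm:main}) gives
\begin{equation}\label{eq:intro}
\overline U\notin\P_{m-1}\quad\Longrightarrow\quad d^{\,m}\le c^{(4^{m-1}-1)/3}\,N .
\end{equation}
A non-Clifford gate therefore requires $d^3\le c^5N$. For seeds of length $n$ and distance $\omega(n^{1-1/t})$, the bound $\lfloor t/l\rfloor$ holds with neither hypothesis of~\cite{FZLL}. For seeds of smaller distance it can fail, and we determine exactly what replaces it (Corollary~\ref{cor:exact}). Even two-fold products then reach every level. We also give two classes of circuits for which $\lfloor t/l\rfloor$ holds however slowly the seed distance grows. The first settles the open entry of~\cite{FZLL}, and the second extends beyond product codes. Table~\ref{tab:summary} collects the results.

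The key step is to run the commutator argument on generators of the logical Pauli group only, choosing new generators at every stage. At high rate only the generators are light. The known obstacle is that $\P_j$ is not a group for $j\ge3$, so bounds on generators do not obviously pass to products; for this reason the generator criterion of~\cite{FZLL} stops at the third level. We get around this by tracking factorizations in which every factor has small support and every \emph{partial product} has bounded range.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:BK} proves the generator criterion. Section~\ref{sec:hgp} supplies generating sets for product codes. Sections~\ref{sec:transversal} and~\ref{sec:depth} contain the no-go theorems for transversal and constant-depth gates. Section~\ref{sec:yes} gives matching constructions, and Section~\ref{sec:outlook} discusses what remains open.

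\section{Preliminaries}\label{sec:prelim}

\subsection{Codes and logical operators}

All chain complexes $C_t\xrightarrow{\partial}\cdots\xrightarrow{\partial}C_0$ are over $\F$ and come with bases, whose elements we call \emph{cells}. For $1\le l\le t-1$, placing qubits on the $l$-cells defines a CSS code. Its $Z$ stabilizers are the boundaries and its $X$ stabilizers are the coboundaries. Logical operators $Z(z)$ and $X(x)$ correspond to cycles $z$ and cocycles $x$. The code space is spanned by the uniform superpositions $|\overline y\rangle$ over cohomology classes. We put $r=t-l$.

A unitary $U$ is \emph{logical} if it preserves the code space, and $\overline U$ is its restriction to that space. We write $U\equiv V$ if $\overline U$ and $\overline V$ agree up to a phase. A \emph{generating set} is a set of physical Pauli operators that are logical and whose products give every logical Pauli up to $\equiv$.

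Expanding in Pauli operators and projecting onto the code space gives the following standard fact.

\begin{lemma}\label{lem:expand}
If a logical unitary $K$ of a stabilizer code is supported on $S$, then $\overline K$ is a linear combination of operators $\overline P$, where $P$ is a logical Pauli supported on $S$.
\end{lemma}

We call $S$ \emph{correctable} if all these $\overline P$ are scalars, in which case $K\equiv1$. This holds if $|S|<d$. It also holds if some generating set avoids $S$, since $\overline P$ then commutes with every logical Pauli.

\subsection{The Clifford hierarchy and light cones}

Let $[U,V]=UVU^\dagger V^\dagger$. The level $\P_0$ consists of the phases, and $V\in\P_m$ if $[V,P]\in\P_{m-1}$ for every Pauli $P$. Thus $V\in\P_m$ exactly when all $m$-fold commutators $[\cdots[V,P_1],\dots,P_m]$ are scalars. Up to phases, $\P_1$ and $\P_2$ are the Pauli and Clifford groups. The $m$-qubit gate $\mathrm C^{m-1}Z$ lies in $\P_m\setminus\P_{m-1}$.

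\begin{definition}[Spread]
Given a unitary $U$, join two qubits if $UAU^\dagger$ fails to commute with $B$ for some operator $A$ on one of them and some $B$ on the other. Let $\Gamma(S)$ consist of $S$ and its neighbors. The \emph{spread} of $U$ is $\max_q|\Gamma(\{q\})|$.
\end{definition}

Conjugation by $U$ or $U^\dagger$ takes operators on $S$ to operators on $\Gamma(S)$. A depth-$h$ circuit of $b$-qubit gates has spread at most $2b^h$, whatever its connectivity. Qubit permutations have spread at most $3$.

With $U$ fixed, a unitary $K$ has \emph{range} $\rho$ if conjugation by $K$ or $K^\dagger$ takes operators on any set $S$ to operators on $\Gamma^\rho(S)$. So $U$ has range $1$, Paulis have range $0$, and ranges add under multiplication. If $K$ has range $\rho$ and $Q$ is a Pauli, the factors of $Q$ outside $\supp K$ cancel in $[K,Q]$. Hence
\begin{equation}\label{eq:support}
\supp[K,Q]\subseteq\Gamma^\rho(\supp K\cap\supp Q).
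\end{equation}

\section{A Bravyi--K\"onig theorem with adaptive generators}\label{sec:BK}

The following lemma applies to any stabilizer code. The functions $\mu_j$ measure how large a support is when $j$ commutators remain to be taken.

\begin{lemma}[Generator criterion]\label{lem:BK}
Let $U$ be a logical unitary, let $m,c\ge1$, and put $\Lambda=c^{(4^m-1)/3}$. Let $\mu_0,\dots,\mu_{m-1}$ be nonnegative functions on sets of qubits, monotone under inclusion, such that:
\begin{enumerate}[(a)]
\item $\mu_j(\Gamma(S))\le c\,\mu_j(S)$ for all $j$ and $S$;
\item there is a generating set whose elements $Q$ satisfy $\mu_{m-1}(\supp Q)\le1$;
\item if $j\ge1$ and $\mu_j(S)\le\Lambda$, there is a generating set, which may depend on $S$, whose elements satisfy $\mu_{j-1}(S\cap\supp Q)\le\mu_j(S)$;
\item every $S$ with $\mu_0(S)\le\Lambda$ is correctable.
\end{enumerate}
Then $\overline U\in\P_m$.
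\end{lemma}

\begin{proof}
For $1\le s\le m$ put $\rho_s=2\cdot4^{s-1}$ and $\lambda_s=c^{(4^s-1)/3}$, so that
\[
\rho_{s+1}=4\rho_s,\qquad \lambda_{s+1}=c^{2\rho_s}\lambda_s,\qquad \lambda_m=\Lambda .
\]
An \emph{$s$-step} is a logical unitary $K$ of range $\rho_s$ with $\mu_{m-s}(\supp K)\le\lambda_s$. An \emph{$s$-path} is a sequence $V_0\equiv1,V_1,\dots,V_L$ of logical unitaries, each of range $\rho_s$, with $V_i\equiv V_{i-1}K_i$ for some $s$-steps $K_i$. Its length $L$ is unrestricted. We claim that every $s$-fold commutator of $U$ with logical Paulis is, up to $\equiv$, the endpoint of an $s$-path. We use the identity
\begin{equation}\label{eq:product}
[K,RQ]=[K,R]\cdot R[K,Q]R^\dagger .
\end{equation}

For $s=1$, write a given logical Pauli as $P\equiv Q_1\cdots Q_u$ with the generators from (b), and put $R_a=Q_1\cdots Q_a$. The operators $[U,R_a]$, $0\le a\le u$, have range $2$ and lead from $1$ to $[U,P]$, up to $\equiv$. By~\eqref{eq:product}, consecutive ones differ by $R_{a-1}[U,Q_a]R_{a-1}^\dagger$. This operator has range $2$ and is supported on $\Gamma(\supp Q_a)$, so it is a $1$-step.

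Now let $V_0,\dots,V_L$ be an $s$-path with $s<m$, and let $P$ be a logical Pauli. Since $[V_0,P]\equiv1$, it suffices to connect $[V_{i-1},P]$ to $[V_i,P]$ for each $i$. Write $V=V_{i-1}$ and $K=K_i$. Apply (c) to $\supp K$, expand $P\equiv Q_1\cdots Q_u$ in the resulting generators, and define $R_a$ as before. Set
\[
Y_a=V\,[K,R_a]\,PV^\dagger P^\dagger,\qquad 0\le a\le u .
\]
Each $Y_a$ is logical and has range $4\rho_s$. Moreover $Y_0=[V,P]$ and $Y_u\equiv[VK,P]\equiv[V_i,P]$. By~\eqref{eq:product},
\[
Y_a=Y_{a-1}\cdot G[K,Q_a]G^\dagger,\qquad G=PVP^\dagger R_{a-1}.
\]
The operator $G$ has range $\rho_s$. Hence $G[K,Q_a]G^\dagger$ has range $4\rho_s$, and by~\eqref{eq:support} it is supported on $\Gamma^{2\rho_s}(\supp K\cap\supp Q_a)$. By (a) and (c), the value of $\mu_{m-s-1}$ on this set is at most $c^{2\rho_s}\lambda_s$. So it is an $(s+1)$-step, and the claim follows.

By (d), every $m$-step acts as a scalar. So does every $m$-fold commutator, which means that $\overline U\in\P_m$.
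\end{proof}

\section{Logical operators of hypergraph product codes}\label{sec:hgp}

Regard each \emph{seed matrix} $A_1,\dots,A_t$ as a complex with its columns in degree one and its rows in degree zero. The code in degree $l$ of their tensor product is a $t$-dimensional \emph{hypergraph product code}. The seeds need not be sparse.

We work with any finite collection of such blocks, encoding at least one qubit in total. The blocks may differ, and we allow ancillas that start and end in $|0\rangle$. Let $d$ be the distance of the collection and $N$ the length of its largest block. Let $n$ bound the numbers of rows and columns of the seeds. The \emph{seed distance} $d_0$ is the least weight of a nonzero word in any $\ker A_i$ or $\ker A_i^T$. We say that the collection has \emph{type} $(l,r)$ if all blocks have these parameters, with $l\le r$. The inequality is harmless, because transposing the seeds exchanges $X$ with $Z$ and $l$ with $r$.

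The qubits of a block split into \emph{sectors}, one for each $I\subseteq[t]$ of size $l$. In sector $I$, let $\cC_i=\ker A_i$ for $i\in I$ and $\cC_i=\ker A_i^T$ otherwise, and let $\Omega_i$ be the coordinate set of $\cC_i$. For $J\subseteq[t]$ write
\[
\Omega_J=\prod_{i\in J}\Omega_i,\qquad \cC_J=\bigotimes_{i\in J}\cC_i .
\]
The sector is the grid $\Omega_{[t]}$. It is \emph{active} if all $\cC_i$ are nonzero. A \emph{flat}, called a hyperplane in~\cite{FZLL}, is obtained from a sector by fixing some coordinates. Its dimension is the number of free coordinates. Ancillas count as flats of dimension zero.

Each active sector has two \emph{families} of parallel flats. The $X$ family fixes the coordinates in $J=I$, and the $Z$ family fixes those in $J=I^c$. On the flat at \emph{position} $p\in\Omega_J$, each $\zeta\in\cC_{J^c}$ gives a logical Pauli $\zeta\otimes e_p$ of the corresponding type. We call these operators \emph{canonical}. Let $W$ be the least integer such that, in every family, $\cC_{J^c}$ is spanned by words of weight at most $W$.

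The next lemma is the information set method of~\cite{BB,FZLL}, applied to the tensor code $\cC_J$. The bound $d\ge d_0^{\,l}$ also follows from~\cite{ZP}.

\begin{lemma}\label{lem:flats}
In each family delete a set $B$ of positions, where either $|B|<d$ or $B$ is a union of fewer than $d_0$ slices $\{p:p_j=v\}$. The canonical operators on the remaining flats form a generating set. Moreover $W\le N/d$, and for type $(l,r)$ we have $W\le n^r$ and $d\ge d_0^{\,l}$.
\end{lemma}

\begin{proof}
We have $\coker A_i=(\ker A_i^T)^*$ and $\coker A_i^T=(\ker A_i)^*$, and a unit vector $e_p$ corresponds to the evaluation functional $\ev_p$. By the K\"unneth formula, the logical Pauli group modulo phases is the direct sum, over all families, of the spaces $\cC_{J^c}\otimes\cC_J^*$. The class of $\zeta\otimes e_p$ is $\zeta\otimes\ev_p$. The functionals $\ev_p$ with $p\notin B$ span $\cC_J^*$ exactly when no nonzero word of $\cC_J$ is supported in $B$.

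Every nonzero word of $\cC_J$ gives a nontrivial canonical operator of the same weight in the other family of its sector. Its weight is thus at least $d$, which settles the case $|B|<d$. If $B$ is a union of fewer than $d_0$ slices, its complement is a product $\prod_{j\in J}\Omega_j'$ with $|\Omega_j\setminus\Omega_j'|<d_0$. Restriction to $\Omega_j'$ is injective on each $\cC_j$, so restriction to the product is injective on $\cC_J$.

Since $|\Omega_J|\ge d$, we have $|\Omega_{J^c}|\le N/d$, and so $W\le N/d$. For type $(l,r)$ we have $l\le|J|\le r$. Hence $|\Omega_{J^c}|\le n^r$, and the tensor code $\cC_J$ has distance at least $d_0^{\,l}$. Given fewer than $d_0^{\,l}$ qubits, we may therefore delete every flat that meets them, so they form a correctable set.
\end{proof}

\section{Transversal gates are Pauli}\label{sec:transversal}

Following~\cite{FZLL}, call a unitary \emph{strongly transversal} if it is a tensor product of single-qubit unitaries. There such gates are shown to be Clifford when $d\ge3$. Using words of minimal support lowers the bound by one level.

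\begin{theorem}\label{thm:transversal}
On hypergraph product blocks with $d\ge2$, every strongly transversal logical gate $U$ satisfies $\overline U\in\P_1$.
\end{theorem}

\begin{proof}
A binary linear code is spanned by its nonzero words of inclusion-minimal support. So it suffices to show that $\overline U$ commutes up to a phase with each nontrivial canonical operator $P=\zeta\otimes e_p$ for which $\zeta$ is such a word. By symmetry, take $P$ of $X$ type.

Consider a logical Pauli $X(x)Z(z)$ supported in $\supp P$. The other flats in the $X$ families avoid $\supp P$, and by Lemma~\ref{lem:flats} they carry generators of all $X$-type logicals. Hence $Z(z)\equiv1$. Next write $x=\zeta'\otimes e_p$. The coboundary of $x$ has one term for each $j\notin I$, obtained by applying $A_j^T$ in coordinate $j$. These terms lie in different summands of $C_{l+1}$, so each vanishes and $\zeta'\in\cC_{I^c}$. Minimality gives $\zeta'\in\{0,\zeta\}$.

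The operator $UPU^\dagger$ is supported in $\supp P$. By Lemma~\ref{lem:expand} it acts as $\alpha+\beta\overline P$. This action is conjugate to $\overline P$ and so has trace zero. Thus $\alpha=0$.
\end{proof}

\section{Constant-depth gates}\label{sec:depth}

Section~\ref{sub:arbitrary} treats arbitrary circuits. Sections~\ref{sub:dimension} and~\ref{sub:monomial} treat two classes of circuits for which no relation between distance and length is needed.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.2cm}|p{4.5cm}|p{2.7cm}|p{3.7cm}|}
\hline
Circuit & Code (any rate) & This work & Ref.~\cite{FZLL}\\ \hline
Strongly transversal & Product, $d\ge2$ & $\P_1$ & $\P_2$ for $d\ge3$\\ \hline
Arbitrary & Product, $d=\omega(N^{1/(m+1)})$ & $\P_m$ & not covered\\ \hline
Arbitrary & Product, $n=O(d_0^\alpha)$ & $\P_{\lfloor\alpha r/l\rfloor+1}$ & not covered\\ \hline
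Dimension-preserving & Product, $d_0$ above a constant & $\P_{\lfloor r/l\rfloor+1}$ & same level, for seeds with few logical bits\\ \hline
Monomial & Sparse complex, locally exact together with its dual & $\P_{\lfloor r/l\rfloor+1}$ & not covered\\ \hline
\end{tabular}
\caption{Upper bounds on the logical action of constant-depth circuits, with $l\le r$. The second, third and fifth rows hold for all sufficiently large members of a family of growing distance.}
\label{tab:summary}
\end{table}

\subsection{Arbitrary circuits}\label{sub:arbitrary}

An arbitrary circuit destroys the shape of a support but changes its size by at most a constant factor. We therefore count qubits, as in~\cite{JKY}. The new point is that a product code has a whole generating set with small overlap with any given set, even when its disjointness is bounded.

\begin{theorem}\label{thm:main}
Let $U$ be a logical unitary of spread at most $c$ on any collection of hypergraph product blocks, and let $m\ge1$. If
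\begin{equation}\label{eq:main}
c^{(4^m-1)/3}\,W<d^{\,m},
\end{equation}
then $\overline U\in\P_m$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:BK} with $\mu_j(S)=|S|\,d^{\,m-1-j}/W$. Condition (a) follows from the definition of spread, and (b) from the definition of $W$.

For (c), the flats of one family are pairwise disjoint. Hence fewer than $d$ of them contain more than $|S|/d$ qubits of $S$. Delete these flats in every family. By Lemma~\ref{lem:flats}, the remaining canonical operators $Q$ form a generating set, and each satisfies $|S\cap\supp Q|\le|S|/d$. This is the required inequality.

For (d), if $\mu_0(S)\le\Lambda$, then $|S|\le\Lambda W/d^{\,m-1}<d$ by~\eqref{eq:main}.
\end{proof}

The constant in~\eqref{eq:main} does not depend on the product dimension, the check weights, the number of logical qubits or the number of blocks. Substituting the bounds of Lemma~\ref{lem:flats} gives two corollaries.

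\begin{corollary}[Distance barrier]\label{cor:barrier}
The implication~\eqref{eq:intro} holds for every $m\ge2$. In particular, a circuit of $b$-qubit gates, $b\ge2$, with non-Clifford logical action has depth at least $\frac15\log_b(d^3/N)-1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $m-1$ in place of $m$, and use $W\le N/d$. For the depth bound take $m=3$ and $c=2b^h$.
\end{proof}

For quantum expander codes $d^3/N=\Theta(\sqrt N)$. Every non-Clifford logical circuit on any number of such blocks therefore has depth $\Omega(\log N)$.

\begin{corollary}\label{cor:seeds}
For type $(l,r)$, a logical unitary of spread at most $c$ acts in $\P_m$ whenever $c^{(4^m-1)/3}n^r<d_0^{\,lm}$. In particular, if $t$ is fixed and $d_0=\omega(n^{1-1/t})$, constant-depth gates on all sufficiently large codes of the family lie in $\P_{\lfloor r/l\rfloor+1}$.
\end{corollary}

\begin{proof}
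Use $W\le n^r$ and $d\ge d_0^{\,l}$. For $m=\lfloor r/l\rfloor+1$ we have $lm\ge r+1$, and $r/(r+1)\le1-1/t$.
\end{proof}

\subsection{Dimension-preserving circuits at any rate}\label{sub:dimension}

Call $U$ \emph{dimension-preserving with constant $c$} if, for every flat $G$, the set $\Gamma(G)$ is covered by $c$ flats of dimension at most $\dim G$. These flats may have any orientations and lie in any sectors or blocks. This is the assumption of~\cite{FZLL} that a hyperplane is sent to boundedly many hyperplanes of no larger dimension, imposed on both $U$ and $U^\dagger$.

\begin{theorem}\label{thm:dimension}
Let $U$ be a logical unitary on blocks of type $(l,r)$ that is dimension-preserving with constant $c$, and let $m=\lfloor r/l\rfloor+1$. If $d_0>c^{(4^m-1)/3}$, then $\overline U\in\P_m$.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:BK}, let $\mu_j(S)$ be the least number of flats of dimension less than $(j+1)l$ that cover $S$. Condition (a) is the hypothesis on $U$. Condition (b) holds because canonical operators lie on flats of dimension at most $r<ml$.

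Suppose $\mu_j(S)\le\Lambda<d_0$, and fix an optimal cover of $S$. Consider a family with fixed coordinates $J$, so $|J|\ge l$. For each covering flat in its sector that fixes some coordinate in $J$, delete one corresponding slice of positions. By Lemma~\ref{lem:flats}, a generating set survives.

A surviving flat $F$ can meet only those covering flats $G$ that are free in every coordinate of $J$. For these, $F\cap G$ is a flat of dimension $\dim G-|J|<jl$. This proves (c). If $j=0$, no such $G$ exists, so the generating set avoids $S$. This proves (d).
\end{proof}

\subsection{Monomial circuits beyond product codes}\label{sub:monomial}

A gate is \emph{monomial} if it permutes the computational basis up to phases. Examples are $X$, CNOT, SWAP, Toffoli and all diagonal gates, with arbitrary angles. Cup product constructions such as~\cite{GL,Cups} use only such gates.

In this subsection we consider a sequence of complexes $C_t\to\cdots\to C_0$ with fixed $t$, indexed by a parameter $\nu$ that we suppress. ``Bounded'' means bounded independently of $\nu$. The \emph{dual} complex has the transposed maps, with degree $i$ renamed $t-i$.

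\begin{definition}
The sequence is \emph{sparse} if its boundary matrices have bounded row and column weights. It is \emph{locally exact} if for each $w$ there is $w'$ such that, for all large $\nu$, every cycle of positive degree and weight at most $w$ is the boundary of a chain of weight at most $w'$.
\end{definition}

For $t=2$ this says that light $Z$ operators with trivial syndrome are products of few checks, and that the $Z$ checks obey no short relations.

\begin{theorem}\label{thm:monomial}
Let $C$ and its dual be sparse and locally exact, with qubits in degree $l$. Let $U$ be a logical circuit of bounded depth made of monomial gates on boundedly many qubits, with arbitrary connectivity. Then, for all large $\nu$,
\[
\overline U\in\P_{\lfloor t/\min(l,r)\rfloor}.
\]
\end{theorem}

The hypotheses survive taking any number of copies of $C$. They also survive adding ancillas in $|0\rangle$ or $|+\rangle$, which are summands of the form $\F\xrightarrow{\;1\;}\F$.

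\begin{example}\label{ex:hgp}
Products of sparse seeds qualify whenever $d_0\to\infty$, however slowly. A chain of weight $w<d_0$ lies in a product of subcomplexes of bounded size, each with at most $w$ cells of degree one. Each of these has an injective differential, so their product has homology only in degree zero. The same argument applies to the dual.
\end{example}

\begin{example}
Take the Koszul complex of a fixed regular sequence of $t$ Laurent polynomials in $D$ variables, on tori whose shortest period tends to infinity. A light connected cycle lifts to $\Z^D$, where the complex is exact in positive degrees. Up to translation there are finitely many such cycles of a given weight, so their fillings have bounded weight. The dual has the same form. For $t=2$ this covers bivariate bicycle codes with fixed coprime polynomials and Haah's cubic code. Their constant-depth monomial gates are therefore eventually Clifford. This supports the conjecture of~\cite{HAW} that abelian two-block codes have only Clifford transversal gates.
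\end{example}

Let $\cZ$ be the space of $l$-cocycles. A function $f:\cZ\to\mathbb R/\Z$ is \emph{local} if it is a sum of terms that each depend on boundedly many coordinates, with each coordinate in boundedly many terms. It is \emph{invariant} if it is constant on cohomology classes. Write $\Delta_xf(y)=f(y+x)-f(y)$.

\begin{proposition}\label{prop:degree}
Let $C$ be sparse and locally exact, let $1\le l\le t$, and let $ml>t$. If $f$ is local and invariant, then for all large $\nu$ we have $\Delta_{x_1}\cdots\Delta_{x_m}f=0$ for all $x_1,\dots,x_m\in\cZ$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:monomial} from Proposition~\ref{prop:degree}]
Put $l_0=\min(l,r)$ and $m=\lfloor t/l_0\rfloor+1$. Take cocycles $y,x_1,\dots,x_m$ and cycles $z,z_1,\dots,z_m$. Together they form a cocycle of a direct sum of copies of $C$ and its dual. Shift each summand so that its qubits have degree $l_0$, and discard negative degrees. The result is sparse and locally exact, and it lies in degrees $0,\dots,t$.

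Let $K$ be the $m$-fold commutator of $U$ with the Paulis $X(x_a)Z(z_a)$. It is a monomial circuit of bounded depth, so $K|y\rangle=e^{2\pi i\phi}|y'\rangle$. Following the bits through this circuit shows that $\phi$ and $\frac12z\cdot(y'-y)$ are local functions of all the variables.

The code state $K|\overline y\rangle$ has as many nonzero amplitudes as $|\overline y\rangle$, so it equals $e^{2\pi i\phi}|\overline{y'}\rangle$. Since $\overline K$ depends only on the classes of the $x_a$ and $z_a$, both functions are invariant.

Both functions vanish when some pair $(x_a,z_a)$ is zero, because then $K=1$. So each equals its own $m$-fold difference in the directions $(x_1,z_1),\dots,(x_m,z_m)$, taken at the point $(y,z,0,\dots,0)$. By Proposition~\ref{prop:degree}, both are zero. Thus $\phi=0$ and $y'$ is cohomologous to $y$, which gives $\overline K=1$. Every $(m-1)$-fold commutator therefore commutes with all logical Paulis and is a scalar.
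\end{proof}

We prove the proposition by dimension shifting. The homology theory we use is modeled on the uniformly finite homology of Block and Weinberger~\cite{BW}. Local exactness plays the role that free resolutions play in Haah's treatment of translation-invariant codes~\cite{Haah}.

\paragraph{Patches and systems}
Join two cells if one occurs in the boundary of the other, or if both occur in a term of $f$. This graph has bounded degree. A \emph{patch} is a nonempty set of cells that spans a subcomplex. It has \emph{scale} $R$ if its diameter in the graph is at most $R$. Let $B^{+s}$ be the smallest patch containing all cells within distance $s$ of $B$. If $B$ has scale $R$, then $B^{+s}$ has scale $R+2s+2t$.

A \emph{system} $V$ assigns, for each $\nu$, an abelian group $V(B)$ to each patch, with compatible maps $V(B)\to V(B')$ for $B\subseteq B'$. Two kinds of systems will have vanishing homology:
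\begin{itemize}
\item $V$ is \emph{negligible} if for each $R$ there is $s$ such that $V(B)\to V(B^{+s})$ is zero for all patches of scale $R$ and all large $\nu$.
\item $V$ is \emph{anchored} if it is a direct sum of systems $V_\sigma$, indexed by cells, with $V_\sigma(B)=0$ unless $\sigma\in B$.
\end{itemize}

For $j\ge1$ the system $B\mapsto H_j(B)$ is negligible. Indeed, a cycle in a patch of scale $R$ has bounded weight, so it has a filling of bounded weight $w'$. Split the filling into connected components, where two cells are adjacent if their boundaries overlap, and discard those components that are cycles. What remains is a filling within distance $2w'$ of $B$. By duality,
\begin{equation}\label{eq:restrict}
\text{every $l$-cocycle of $B^{+s}$ restricts to a coboundary on $B$}
\end{equation}
for a suitable $s=s(R)$ and all large $\nu$.

Let $\cH_j^R(V)$ be the homology of the complex with $j$-chains $\bigoplus_{B_0\subseteq\cdots\subseteq B_j}V(B_0)$, summed over patches of scale $R$. The differential is the alternating sum of the maps that omit one patch; omitting $B_0$ applies $V(B_0)\to V(B_1)$. In particular, $\cH_0^R(V)$ is $\bigoplus_BV(B)$ with each element identified with its images. Define
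\[
\cH_j(V)=\varinjlim_R\Bigl(\prod_\nu\cH_j^R(V)\Big/\bigoplus_\nu\cH_j^R(V)\Bigr).
\]
An element is a sequence of classes at a common scale. It is zero if, at some larger common scale, it vanishes for all large $\nu$. The operations in this formula are exact, so a short exact sequence of systems gives a long exact sequence of the groups $\cH_j$.

\begin{lemma}\label{lem:acyclic}
If $V$ is negligible, then $\cH_j(V)=0$ for all $j$. If $V$ is anchored, then $\cH_j(V)=0$ for $j\ge1$.
\end{lemma}

\begin{proof}
Let $\theta$ be an inclusion-preserving map from patches of scale $R$ to patches of scale $R'\ge R$, with $B\subseteq\theta B$. Together with the maps $V(B)\to V(\theta B)$, it induces a chain map. This chain map is homotopic to the change of scale, through the prism operator
\[
(B_0,\dots,B_j;v)\longmapsto\sum_{i=0}^j(-1)^i(B_0,\dots,B_i,\theta B_i,\dots,\theta B_j;v).
\]
For negligible $V$ take $\theta B=B^{+s}$, which induces zero. For a summand $V_\sigma$ only patches containing $\sigma$ occur, and we take the constant map $\theta B=\{\sigma\}^{+R}$. This factors through the complex of a single patch, which has no homology in positive degrees.
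\end{proof}

\paragraph{Homological dimension}
Tensor products and exterior powers of systems of $\F$-vector spaces are taken patch by patch. For such a system $V$, let $\hd V\in\{0,1,\dots,\infty\}$ be the least $p$ such that $\cH_j(V\otimes V')=0$ for all $j>p$ and all such systems $V'$. Then $\hd(V\otimes V')\le\hd V$.

Tensoring preserves exact sequences, negligible systems and anchored systems. So a surjection with negligible kernel induces isomorphisms on all $\cH_j(\,\cdot\otimes V')$; we denote such a surjection by $\simeq$. For an exact sequence $0\to V_1\to V\to V_2\to0$, the long exact sequence gives $\hd V\le\max(\hd V_1,\hd V_2)$. If $V$ is anchored, it also gives
\begin{equation}\label{eq:shift}
\hd V_2\le\hd V_1+1,\qquad \hd V_1\le(\hd V_2-1)_+ ,
\end{equation}
where $a_+=\max(a,0)$.

Let $\cZ(B)$ be the space of $l$-cocycles of the patch $B$. Let $\cF(B)$ be the space of functions $\cZ(B)\to\F$ that vanish at $0$. Restriction of cocycles makes $\cF$ a system.

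\begin{lemma}\label{lem:hd}
We have $\hd\cF\le t-l$, and $\hd(\cF\otimes V)\le(\hd V-l)_+$ for every $V$.
\end{lemma}

\begin{proof}
Put $D_i(B)=\partial C_{i+1}(B)$ and $M_i(B)=C_i(B)/D_i(B)$. We first show that, for all $a\ge1$ and $0\le i\le t$,
\begin{equation}\label{eq:wedge}
\hd(\wedge^aM_i)\le t-i,\qquad \hd(\wedge^aM_i\otimes V)\le(\hd V-i)_+ .
\end{equation}
The surjection $\partial:M_{i+1}\to D_i$ has the negligible kernel $H_{i+1}$. The kernel of its $a$-th exterior power is a quotient of $H_{i+1}\otimes\wedge^{a-1}M_{i+1}$, so $\wedge^aM_{i+1}\simeq\wedge^aD_i$. The system $\wedge^aC_i$ is anchored: assign each basis monomial to its first cell in a fixed order. It has the standard filtration with quotients
\[
\wedge^bD_i\otimes\wedge^{a-b}M_i,\qquad 0\le b\le a .
\]

The first inequality in~\eqref{eq:wedge} holds for $i=t$, since $M_t=C_t$. Assume it for $i+1$. The kernel of $\wedge^aC_i\to\wedge^aM_i$ is built from the quotients with $b\ge1$, so it has $\hd\le t-i-1$. Now~\eqref{eq:shift} gives the inequality for $i$.

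The second inequality is immediate for $i=0$. Assume it for $i$. The cokernel of $\wedge^aD_i\to\wedge^aC_i$ is built from the quotients with $b<a$, so its tensor product with $V$ has $\hd\le(\hd V-i)_+$. Now~\eqref{eq:shift} gives the inequality for $i+1$.

Finally, $\cZ(B)$ is the dual space of $M_l(B)$. Filtering $\cF$ by polynomial degree therefore gives the quotients $\wedge^aM_l$ with $a\ge1$. Both bounds follow for the subsystem of polynomials of degree at most any fixed $a$. Patches of a given scale have bounded size, so at that scale $\cF$ coincides with one of these subsystems. Every homology class thus comes from such a subsystem, and the bounds hold for $\cF$.
\end{proof}

\paragraph{Invariant functions}
Let $\cF_h(B)$ consist of the functions $\cZ(B)^m\to\Z/2^h$ that vanish whenever some argument is zero. Let $\cG_h(B)$ be a direct sum with one summand for each $(l-1)$-cell $\sigma\in B$. Each summand consists of the functions $\cZ(B)^m\to\Z/2^h$ that vanish whenever one of the last $m-1$ arguments is zero. The system $\cG_h$ is anchored. Define $\nabla:\cF_h\to\cG_h$ by
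\[
(\nabla g)_\sigma=g(x_1+\partial^T\sigma,x_2,\dots,x_m)-g(x_1,x_2,\dots,x_m),
\]
with $\partial^T\sigma$ restricted to $B$. This is a map of systems, since $\partial^T\sigma$ vanishes on any patch that does not contain $\sigma$.

\begin{lemma}\label{lem:injective}
If $ml>t$, then $\nabla:\cH_0(\cF_h)\to\cH_0(\cG_h)$ is injective for every $h\ge1$.
\end{lemma}

\begin{proof}
We have $\cF_1=\cF^{\otimes m}$ and $\cG_1=\cG\otimes\cF^{\otimes(m-1)}$, where $\nabla:\cF\to\cG$ is the same construction with one argument. The kernel of this last map consists of the functions on $H^l(B)$ that vanish at $0$, and it is negligible by~\eqref{eq:restrict}. By~\eqref{eq:shift} and Lemma~\ref{lem:hd}, its cokernel $\cE$ has $\hd\cE\le t-l+1$. Applying Lemma~\ref{lem:hd} another $m-1$ times gives
\[
\hd\bigl(\cE\otimes\cF^{\otimes(m-1)}\bigr)\le(t+1-ml)_+=0 .
\]
Hence $\cH_1(\cE\otimes\cF^{\otimes(m-1)})=0$, and the long exact sequence proves the case $h=1$.

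For $h>1$ use the sequence $0\to\Z/2\to\Z/2^h\to\Z/2^{h-1}\to0$. Suppose $g\in\cH_0(\cF_h)$ and $\nabla g=0$. By induction the reduction of $g$ vanishes, so $g$ is the image of some $g'\in\cH_0(\cF_1)$. The map $\cH_0(\cG_1)\to\cH_0(\cG_h)$ is injective because $\cH_1(\cG_{h-1})=0$. Thus $\nabla g'=0$, and so $g'=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
We first reduce to dyadic phases. Lift the terms of $f$ to real functions, and expand their sum in characters of $\cZ$ as $\tilde f=\sum_\chi a_\chi\chi$. Each character that occurs has the form $\chi(x)=(-1)^{z\cdot x}$, with $z$ supported on the coordinates of one term.

If $\chi\ne1$, then $z$ is not a boundary. By local exactness it is not a cycle either, so $\chi(\partial^T\sigma)=-1$ for some $(l-1)$-cell $\sigma$. The function $\Delta_{\partial^T\sigma}\tilde f$ is integer-valued by invariance, and it depends on at most $b$ coordinates, with $b$ bounded. Its Fourier coefficients therefore lie in $2^{-b}\Z$. Its coefficient at $\chi$ is $-2a_\chi$, so $a_\chi\in2^{-h}\Z$ with $h=b+1$. Drop the constant term, and assign each remaining $a_\chi\chi$ to a term whose coordinates support $z$. We may now assume that every term of $f$ takes values in $2^{-h}\Z/\Z\cong\Z/2^h$.

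Let $g(x_1,\dots,x_m)=\Delta_{x_1}\cdots\Delta_{x_m}f(0)$. Each term of $f$ contributes an element of $\cF_h(B)$, where $B$ is the patch generated by its coordinates. These patches have a common scale $R$, so we obtain a class $[g]\in\cH_0(\cF_h)$.

The $\sigma$-component of $\nabla[g]$ is represented by a single function on the patch $B_\sigma=\{\sigma\}^{+R}$. By invariance, this function vanishes on restrictions of global cocycles, and these include all coboundaries of $B_\sigma$. By~\eqref{eq:restrict} it becomes zero on $B_\sigma^{+s}$, with $s$ independent of $\sigma$. Hence $\nabla[g]=0$, and Lemma~\ref{lem:injective} gives $[g]=0$.

Evaluation at global cocycles is well defined on $\cH_0^{R'}(\cF_h)$ at every scale $R'$. So $g$ vanishes on $\cZ^m$ for all large $\nu$. Finally,
\[
\Delta_{x_1}\cdots\Delta_{x_m}f(y)=g(x_1+y,x_2,\dots,x_m)-g(y,x_2,\dots,x_m)=0 .\qedhere
\]
\end{proof}

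\section{Matching constructions and tightness}\label{sec:yes}

We now show that Corollary~\ref{cor:seeds} is optimal up to its constant, for every type and every level. The construction starts from the multi-controlled-$Z$ gate on higher-dimensional surface codes~\cite{KYP,Cups}, written as a cycle in a tensor product of complexes as in~\cite{SLK}. We push this cycle into a product with $t$ factors along a sparse chain map. Transporting gates along maps of complexes also appears in~\cite{HKZ}. The idea of trading asymmetry for level comes from Yoder's gates on Bacon--Shor codes~\cite{Yoder}.

We use three complexes of graphs. Let $\mathsf P$ be the path with vertices $v_0,\dots,v_L$ and edges $e_i=v_{i-1}v_i$. Let $\mathsf R$ be its quotient by $v_0$ and $v_L$, which is the usual check matrix of the repetition code of length $L$. Let $\mathsf S$ be the star with $n$ vertices, whose transpose checks the repetition code of length $n$. Each complex has one-dimensional homology, in degree one for $\mathsf R$ and in degree zero for $\mathsf P$ and $\mathsf S$.

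For $2\le L\le n$ and $l\le r$, the code in degree $l$ of $\mathsf R^{\otimes l}\otimes\mathsf S^{\otimes r}$ has type $(l,r)$ and full-rank seeds. It encodes one qubit and has $d_0=L$, $d=L^l$ and $N=\Theta(L^ln^r)$.

\begin{theorem}\label{thm:yes}
Let $m\ge2$ and $L^{l(m-1)}\le\kappa n^r$. On $m$ copies of this code, the logical gate $\mathrm C^{m-1}Z$ is implemented by a circuit of physical $\mathrm C^{m-1}Z$ gates whose depth is bounded in terms of $l$, $r$, $m$ and $\kappa$.
\end{theorem}

\begin{proof}
\emph{A sparse cycle.} In $\mathsf P^{\otimes m}$ consider the staircase
\[
\gamma=\sum_{i=1}^L\sum_{b=1}^m v_{i-1}^{\otimes(b-1)}\otimes e_i\otimes v_i^{\otimes(m-b)} .
\]
Its boundary telescopes to $v_0^{\otimes m}+v_L^{\otimes m}$. Replacing the $a$-th factor by $\mathsf R$ therefore turns $\gamma$ into a cycle $\gamma_a$. This cycle is nontrivial, because it pairs to $1$ with the cocycle that selects $e_1$ in factor $a$ and all vertices in the other factors.

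Let $T=\bigotimes_{a=1}^m\gamma_a^{\otimes l}$ and $s=l(m-1)$. For each $b$, collect the $b$-th factors of these $lm$ cycles into a complex $E_b\cong\mathsf R^{\otimes l}\otimes\mathsf P^{\otimes s}$. By the K\"unneth formula, $T$ represents the unique nonzero homology class of $E_1\otimes\cdots\otimes E_m$. A cell in one factor of $\gamma$ leaves at most two choices of $i$. So each cell of $E_b$ occurs in at most $(2m)^{lm}$ terms of $T$.

\emph{A sparse chain map $\mathsf P^{\otimes s}\to\mathsf S^{\otimes r}$.} Let $\mathsf I$ be the complex of a single edge, and choose $g$ with $L<2^g\le2L$. A Hamiltonian path in the $g$-cube embeds $\mathsf P$ as a subcomplex of $\mathsf I^{\otimes g}$. Thus $\mathsf P^{\otimes s}$ embeds in $(\mathsf I^{\otimes u})^{\otimes r}$ with $u=\lceil gs/r\rceil$.

We have $2^u\le2(2L)^{s/r}=O(n)$. So there is a map $\pi$, with bounded fibers, from the vertices of the $u$-cube to the leaves of $\mathsf S$. Define $\psi:\mathsf I^{\otimes u}\to\mathsf S$ as follows. A vertex $v$ goes to $\pi(v)$. An edge $vv'$ goes to the sum of the two star edges ending at $\pi(v)$ and $\pi(v')$. Higher cells go to zero. This is a chain map: the center of the star cancels in $\partial\psi(vv')$, and each corner contributes twice to the image of the boundary of a square.

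Let $\varphi$ be the restriction of $\psi^{\otimes r}$ to $\mathsf P^{\otimes s}$. It sends vertices to vertices, so it is an isomorphism on homology. It sends each cell to a sum of at most $2^r$ cells. Conversely, a cell in such a sum specifies $r$ leaves, and hence boundedly many vertices of $(\mathsf I^{\otimes u})^{\otimes r}$. One of these is a corner of the source cell, and a vertex of $\mathsf P^{\otimes s}$ is a corner of at most $3^s$ cells. So $\varphi$ has bounded row and column weights.

\emph{The circuit.} Let $T'=(\mathrm{id}\otimes\varphi)^{\otimes m}T$. This cycle is homologous to $z^{\otimes m}$, where $z$ represents the logical $Z$ of one block. Apply a physical $\mathrm C^{m-1}Z$ for each term $q_1\otimes\cdots\otimes q_m$ of $T'$ in which every $q_b$ has degree $l$. For $l$-cocycles $x_b$, the state $|x_1,\dots,x_m\rangle$ acquires the sign with exponent
\[
\langle x_1\otimes\cdots\otimes x_m,T'\rangle=\prod_{b=1}^m\langle x_b,z\rangle .
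\]
Since $\langle x_b,z\rangle$ is the logical bit of block $b$, this is the logical $\mathrm C^{m-1}Z$. The gates commute and each qubit is in boundedly many of them, so greedy scheduling gives bounded depth.
\end{proof}

\begin{corollary}\label{cor:exact}
Fix $l\le r$ and $\alpha\ge1$. Consider families of hypergraph product blocks of type $(l,r)$ with $d_0\to\infty$ and $n=O(d_0^\alpha)$. The highest level that constant-depth logical gates attain on arbitrarily large members of such a family is exactly $\lfloor\alpha r/l\rfloor+1$.
\end{corollary}

\begin{proof}
For $m=\lfloor\alpha r/l\rfloor+1$ we have $l(m-1)\le\alpha r<lm$. Apply Corollary~\ref{cor:seeds} for the upper bound, and Theorem~\ref{thm:yes} with $n=\lceil L^\alpha\rceil$ for the lower bound.
\end{proof}

Taking $l=r=1$ and $n=L^{m-1}$ gives two-fold products with a constant-depth gate of level $m$ and $N=\Theta(d^{\,m})$. So the exponent in Corollary~\ref{cor:barrier} is already tight for $t=2$. These seeds encode one bit each and satisfy the rate hypothesis of~\cite{FZLL}. The circuit hypothesis of that work therefore cannot simply be dropped.

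\begin{remark}
The star is not sparse. For $l=r=1$ it can be replaced by the graph of the grid $\mathsf P^{\otimes(m-1)}$. The resulting code has the same qubits and $X$ checks as $E_b$, and a subset of its $Z$ checks. Both encode one qubit, so they coincide, and $T$ itself gives the gate. The $m$-dimensional surface code is thus a two-fold product of sparse seeds, one of which has words of weight four when $m\ge3$. Hence Example~\ref{ex:hgp} needs both sparsity and growing seed distance.
\end{remark}

\section{Conclusions and outlook}\label{sec:outlook}

For unrestricted constant-depth circuits, the level available on a hypergraph product code is limited by the weight of its canonical logical operators relative to its distance. This proves the $N^{1/3}$ barrier for non-Clifford gates at every rate and product dimension. It recovers the level $\lfloor t/l\rfloor$ for good seeds, and it gives the optimal bound for seeds of any polynomial distance. For monomial circuits, the length of a sparse locally exact complex takes the place of spatial dimension.

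One case remains open. We do not know whether Theorem~\ref{thm:monomial} holds for circuits that also contain Hadamard gates. Corollary~\ref{cor:seeds} answers this for products with $d_0=\omega(n^{1-1/t})$, but in general our proof needs a local formula for the phase of a commutator. It would also be useful to apply Lemma~\ref{lem:BK} to other codes with many light generating sets. All our bounds concern unitary circuits that preserve the code space, so they place no restriction on gates that use measurement and feedforward.

\end{document}
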